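# The least possible proportion of power residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_m$ and $\gamma_m'$ be the least possible natural and logarithmic proportions of $m$th power residues modulo a prime among the integers up to a large $x$. Granville and Soundararajan showed that $0<\gamma_m\le m^{-m+o(m)}$ and $2^{1-m}\le\gamma_m'\le e^{-m/e+o(m)}$. It is shown here that $\gamma_m=m^{-m+o(m)}$ and $\gamma_m'=m^{O(1)}e^{-m/e}$. The second estimate comes from an exact result, obtained by varying the Lévy measure: among compound Poisson laws on abelian groups of a given large order, the mass at zero is least for a Poisson law wrapped around a cycle.

## 1. Introduction, summary, and discussion

For an integer $m\ge2$ and a prime $\ell$, let $\mathscr R_{m,\ell}$ be the set of natural numbers congruent modulo $\ell$ to the $m$th power of an integer. Consider
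$$
\gamma_m:=\liminf_{x\to\infty}\ \inf_\ell\ \frac1x\sum_{n\le x,\ n\in\mathscr R_{m,\ell}}1,\qquad
\gamma_m':=\liminf_{x\to\infty}\ \inf_\ell\ \frac1{\log x}\sum_{n\le x,\ n\in\mathscr R_{m,\ell}}\frac1n .
$$
Let $\Pi_\beta$ be a Poisson random variable with mean $\beta$, and put
$$
\pi_m:=\inf_{\beta\ge0}\mathsf P(\Pi_\beta\equiv0\bmod m)=\inf_{\beta\ge0}e^{-\beta}\sum_{k\ge0}\frac{\beta^{km}}{(km)!}.
$$
The choice $\beta=m/e$ gives $\pi_m<3e^{-m/e}$.

Hall [5] proved Heath-Brown's conjecture that $\gamma_2>0$. Granville and Soundararajan [4, Theorem 2] found that $\gamma_2=0.1715\ldots$ and $\gamma_2'=1/2$. For $m\ge3$ they proved
$$
0<\gamma_m\le\rho(m)=m^{-m+o(m)},\qquad 2^{1-m}\le\gamma_m'\le\pi_m, \tag{1.1}
$$
where $\rho$ is the Dickman function, and they left the values of these constants open. The bounds (1.1) do not determine the rate of decay of either sequence, and I know of no later work that does. The following two theorems give both rates.

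**Theorem 1.1.** *For all sufficiently large $m$,*
$$
\frac{\pi_m}m\le\gamma_m'\le\pi_m\qquad\text{and}\qquad \frac{e^{-m/e}}{e\sqrt m}\le\pi_m<3e^{-m/e}.
$$

**Theorem 1.2.** *One has $\log\gamma_m\sim-m\log m$ as $m\to\infty$.*

Now let $G$ be a finite abelian group and $\nu=(\nu_g)$ a finite measure on $G\setminus\{0\}$, of total mass $|\nu|$. With independent Poisson variables $N_g$ of means $\nu_g$, put
$$
X_\nu:=\sum_g N_g\,g,\qquad P_\nu(x):=\mathsf P(X_\nu=x).
$$
Thus $X_\nu$ is compound Poisson with Lévy measure $\nu$. Theorem 1.1 will be deduced from:

**Theorem 1.3.** *If $m=|G|$ is sufficiently large, then $P_\nu(0)\ge\pi_m$ for every $\nu$. Equality requires $G$ to be cyclic and $\nu$ to be concentrated at one generator. For cyclic $G$ the bound is attained.*

The method is that of Pinelis [9], who obtained exact Rosenthal-type bounds by passing to infinitely divisible laws and then varying the Lévy measure until a single atom remained. Here the Euler product supplies the infinitely divisible law, as in Khinchin's classical observation on the zeta function. Subgroups create competing critical points, so the variation is preceded by a global argument that locates the minimizers approximately.

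Theorem 1.2 combines this treatment of the Euler product with an additive argument for the logarithms of large primes. Sumsets of such logarithms were used for sieve problems in [3, 7].

**Remark 1.4.** The lower bounds are proved for the zero set of any function $f:\mathbb N\to G$ with $f(ab)=f(a)+f(b)$, where $|G|$ divides $m$. For power residues, take $G=\mathbb F_\ell^\times/(\mathbb F_\ell^\times)^m$, let $f(p)$ be the class of $p$ for primes $p\ne\ell$, and let $f(\ell)=0$. Then $f(n)=0$ implies $n\in\mathscr R_{m,\ell}$.

**Remark 1.5.** The exact values of $\gamma_m$ and $\gamma_m'$ for individual $m\ge3$ are not determined here. The threshold in Theorems 1.1 and 1.3 is not computed.

Theorem 1.3 is proved in Section 2, and the other two theorems in Section 3.

## 2. Proof of Theorem 1.3

### 2.1. Two facts about subset sums

The first lemma is a Poisson form of Olson's count of zero-sum subsequences [8]. Its constant is the one in (1.1).

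**Lemma 2.1.** *One has $P_\nu(0)\ge2^{1-|G|}$.*

*Proof.* Realize $X_\nu$ by taking a Poisson sample of intensity $2\nu$, keeping each term with probability $1/2$, and adding the kept terms. Given the sample, select terms one at a time for as long as this enlarges the set $S$ of subset sums of the selected terms. At most $|G|-1$ terms are selected.

At the end, $S+g=S$ for every unselected term $g$. So $S$ contains the subgroup generated by the unselected terms. Whichever of these are kept, some choice among the selected terms makes the total zero. ∎

Kneser's theorem [6] states that if a sum $S=A_1+\dots+A_t$ of finite nonempty sets has stabilizer $K$, then $|S|\ge|K|+\sum_i(|A_i+K|-|K|)$.

**Lemma 2.2.** *Let $\mathcal B$ be a sequence of nonzero elements of an abelian group $H$ of order $n\ge2$. Suppose that each subgroup $K\ne\{0\},H$ contains at most $|K|-2$ of its terms. Suppose also that $\mathcal B$ contains $r$ disjoint pairs $\{g,h\}$ with $g\ne\pm h$, where $0\le r\le n/8$ and $|\mathcal B|+r\ge n-1$. Then every element of $H$ is a subset sum of $\mathcal B$.*

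*Proof.* The set $S$ of subset sums is a sum of $|\mathcal B|-r$ sets: a four-element set $\{0,g,h,g+h\}$ for each pair, and $\{0,g\}$ for each other term. Let $K$ be the stabilizer of $S$.

If $K=\{0\}$, then $|S|\ge1+|\mathcal B|+r\ge n$. So $S=H$, which contradicts $K=\{0\}$.

If $K\ne\{0\},H$, then $n\ge4$, and at least $n+1-2r-|K|\ge n/|K|$ of the sets are not contained in $K$. Kneser's theorem then gives $|S|>n$, which is impossible. Hence $K=H$. ∎

### 2.2. Variations of the Lévy measure

Write $\mathsf Q:=\mathsf P(\,\cdot\mid X_\nu=0)$.

**Lemma 2.3.** *If $\nu_h>0$ and $j\ge1$, then*
$$
\frac{P_\nu(-jh)}{P_\nu(0)}=\mathsf E_{\mathsf Q}\frac{N_h(N_h-1)\cdots(N_h-j+1)}{\nu_h^{\,j}},\qquad
\frac{P_\nu(jh)}{P_\nu(0)}\ge\mathsf E_{\mathsf Q}\frac{\nu_h^{\,j}}{(N_h+1)\cdots(N_h+j)}. \tag{2.1}
$$
*If $\nu$ minimizes $P_\nu(0)$, then*
$$
P_\nu(-h)=P_\nu(0)\quad\text{and}\quad\mathsf E_{\mathsf Q}N_h=\nu_h\qquad\text{for all }h\in\operatorname{supp}\nu. \tag{2.2}
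$$

*Proof.* For (2.1), sum over the values of $N_h$ and shift the index by $j$. Differentiation of the Poisson weights gives
$$
\frac{\partial P_\nu(0)}{\partial\nu_h}=P_\nu(-h)-P_\nu(0).
$$
At a minimizer this vanishes whenever $\nu_h>0$. Now use (2.1) with $j=1$. ∎

### 2.3. Main propositions in the proof of Theorem 1.3

In this subsection, $(G,\nu)$ runs through a sequence with $m=|G|\to\infty$ and
$$
P_\nu(0)\le3e^{-m/e}. \tag{2.3}
$$
All assertions concern large $m$, and we pass to subsequences when arguing by contradiction. Call $g$ *heavy* if $\nu_g\ge m^{1/8}$, and *light* otherwise.

**Proposition 2.4.** *The light elements have total mass at most $m^{7/8}$.*

**Proposition 2.5.** *There is a generator $g$ of $G$ such that $\nu_g=(1/e+o(1))m$ and $|\nu|-\nu_g=o(m)$.*

**Proposition 2.6.** *If each $\nu$ minimizes $P_\nu(0)$ on its group, then $\nu$ is concentrated at this generator.*

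Say that a subgroup $H$ is *covered at cost $c$* if some $\nu'\le\nu$ satisfies $P_{\nu'}\ge e^{-c}$ on $H$. In that case Lemma 2.1, applied in $G/H$, gives
$$
P_\nu(0)\ge e^{-c}\,\mathsf P(X_{\nu-\nu'}\in H)\ge e^{-c}\,2^{1-m/|H|}.
$$
So (2.3) forces
$$
c+\Big(\frac m{|H|}-1\Big)\log2\ge\frac me-\log3. \tag{2.4}
$$
We shall use the numerical fact $\frac12\log2<1/e$, and Stirling's formula in the form
$$
\log\mathsf P(\Pi_\lambda=i)=-\lambda+i\log(e\lambda/i)+O(\log(i+2)). \tag{2.5}
$$

*Proof of Proposition 2.4.* Let $\nu^0$ be the light part of $\nu$, and suppose that $|\nu^0|>m^{7/8}$. Choose a subgroup $H$ maximizing $\nu^0(H)^2/|H|$. Then $H\ne\{0\}$. Put $M:=\nu^0(H)$ and $\mu:=\nu^0|_H/M$. By maximality, every proper subgroup of $H$ has $\mu$-measure at most $2^{-1/2}$.

Since $M^2\ge|H|m^{3/4}$ and $M\le|H|m^{1/8}$,
$$
M\ge m^{5/8},\qquad 1\le B:=|H|m^{1/8}/M\le m^{1/4}.
$$
Parseval's identity on $H$ gives $\sum_\chi|\hat\mu(\chi)|^2\le B$. So at most $4B$ characters satisfy $|\hat\mu(\chi)|\ge1/2$.

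Let $\chi$ have order $d\ge2$, and put $D:=1-\operatorname{Re}\hat\mu(\chi)$. If $d\le4B$, then
$$
D\ge(1-2^{-1/2})(1-\cos(2\pi/d))\gg B^{-2}.
$$
If $d>4B$, then $\operatorname{Re}\hat\mu(\chi^i)<1/2$ for some $1\le i\le4B$. The inequality $1-\cos i\theta\le i^2(1-\cos\theta)$ again gives $D\gg B^{-2}$.

Thus $MD\gg m^{1/8}$ for every nontrivial $\chi$. By Fourier inversion, $P_{M\mu}\ge1/(2|H|)$ on $H$. So $H$ is covered at cost $\log2m$, contrary to (2.4). ∎

*Proof of Proposition 2.5.* Form a sequence $\mathcal A$ with $\ell_g:=\lceil(1+m^{-1/9})e\nu_g\rceil$ copies of each heavy $g$. Then $\ell_g=(1+o(1))e\nu_g$ uniformly in $g$. Since $P_\nu(0)\ge e^{-|\nu|}$, condition (2.3) and Proposition 2.4 give $|\mathcal A|\ge m$.

Suppose that a subsequence $\mathcal B$ has at most $m$ terms, takes $O(m^{7/8})$ distinct values, and contains $k_g$ copies of $g$. Apply (2.5) with $\nu'_g=k_g\nu_g/\ell_g$ and $0\le i\le k_g$. This gives
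$$
P_{\nu'}(x)\ge\exp(-|\mathcal B|/e-o(m))\quad\text{for every subset sum $x$ of }\mathcal B. \tag{2.6}
$$
The condition on distinct values holds if $\mathcal B$ is chosen by exhausting one value after another.

*Step 1: each subgroup $H\ne\{0\},G$ contains at most $|H|-2$ terms of $\mathcal A$.* Otherwise take a minimal counterexample $H$ and $|H|-1$ terms in it. By Lemma 2.2 and (2.6), $H$ is covered at cost $|H|/e+o(m)$. For $2\le|H|\le m/2$, convexity gives
$$
\frac{|H|}e+\frac m{|H|}\log2\le\frac m2\log2+O(1).
$$
This contradicts (2.4).

*Step 2: $|\mathcal A|=(1+o(1))m$.* Suppose that $|\mathcal A|\ge(1+2\varepsilon)m$ for a fixed $\varepsilon\in(0,1/4)$. Choose integers $k_g\le e\nu_g/(1+\varepsilon)$ with sum $m-1$, supported on $O(m^{7/8})$ heavy elements. By Step 1 and Lemma 2.2, followed by a translation, every element of $G$ has the form $\sum i_gg$ with
$$
\lfloor\varepsilon k_g/2\rfloor\le i_g\le\lfloor\varepsilon k_g/2\rfloor+k_g.
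$$
Take $\nu'_g=(1+\varepsilon)k_g/e$. The concave function $i\log(e\nu_g'/i)$ is at least $0.45\,\varepsilon k_g-O_\varepsilon(\log m)$ at both ends of this range, and hence throughout it. By (2.5), $G$ is covered at cost $((1+\varepsilon)/e-0.45\,\varepsilon+o(1))m$. This contradicts (2.4).

It follows that $|\nu|=(1/e+o(1))m$. In particular, there are only $O(m^{7/8})$ heavy elements.

*Step 3: opposite pairs are rare.* For each unordered pair $\{g,-g\}$ of distinct heavy elements, put $t_g:=\lfloor\min(\nu_g,\nu_{-g})\rfloor$. Consider the event that $N_g=N_{-g}=t_g$ for these pairs and all other counts vanish. It gives
$$
P_\nu(0)\ge\exp\Big(-m/e+2\sum t_g-o(m)\Big),
$$
so $\sum t_g=o(m)$. Hence $\mathcal A$ contains only $o(m)$ disjoint pairs of distinct opposite elements.

*Step 4: one element dominates.* Suppose that $\max_g\ell_g\le(1-\varepsilon)m$ for a fixed $\varepsilon\in(0,1/4)$. Then $\mathcal A$ contains at least $\varepsilon m/2$ disjoint pairs of distinct elements. By Step 3, we can choose $r=\lfloor\varepsilon m/8\rfloor$ of them with $g\ne\pm h$. Extend these to a subsequence of length $m-1-r$. By Lemma 2.2 and (2.6), $G$ is covered at cost $(m-r)/e+o(m)$, contrary to (2.4).

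So $\ell_g=(1+o(1))m$ for some $g$. By Step 1, $g$ generates $G$. ∎

*Proof of Proposition 2.6.* Identify $G$ with $\mathbb Z/m\mathbb Z$ so that $g=1$, and represent its elements by integers in $(-m/2,m/2]$. Write $\beta:=\nu_1$, $N:=N_1$, and $Y:=\sum_{h\ne1}hN_h\in\mathbb Z$. By (2.5), for each $\delta>0$ there is $c>0$ such that
$$
\mathsf P(N\equiv-z\bmod m)\ge e^{-m/e+cm}\qquad\text{if }\delta m\le|z|\le m/2. \tag{2.7}
$$
With probability $e^{-o(m)}$, all counts other than $N$ vanish. So (2.2), (2.3) and (2.7) imply
$$
\max\{|h|:h\in\operatorname{supp}\nu\}=o(m). \tag{2.8}
$$

Next, $\sum_{h\ne1}|h|\nu_h=o(m)$. Otherwise there are a fixed $\delta\in(0,1/6)$ and a measure $\nu''\le\nu-\beta\delta_1$, carried by integers of one sign, with $\sum|h|\nu''_h=2\delta m$. By (2.8), the corresponding integer-valued sum has variance $o(m^2)$. Its absolute value therefore lies in $[\delta m,3\delta m]$ with probability at least $1/2$. Then (2.7) gives $P_\nu(0)\ge e^{-m/e+cm-o(m)}$, contrary to (2.3).

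By (2.2), it follows that $\mathsf E_{\mathsf Q}|Y|=o(m)$ and $\mathsf E_{\mathsf Q}N=\beta$. Under $\mathsf Q$, the integer $N+Y$ is a multiple of $m$. Hence $\mathsf Q(0.01m<N<0.99m)=o(1)$. Since $\beta\sim m/e$,
$$
\mathsf Q(N\le0.01m)\ge\tfrac12,\qquad\mathsf E_{\mathsf Q}[N;\,N\ge0.99m]\ge0.9\beta.
$$
For $j\le0.01m$, (2.1) now gives
$$
\frac{P_\nu(-j)}{P_\nu(0)}\ge0.9\Big(\frac{0.98m}\beta\Big)^{j-1}>1\quad(j\ge2),\qquad
\frac{P_\nu(j)}{P_\nu(0)}\ge\frac12\Big(\frac\beta{0.02m}\Big)^j>1\quad(j\ge1).
$$
In view of (2.2) and (2.8), the support of $\nu$ is $\{1\}$. ∎

### 2.4. Conclusion of the proof of Theorem 1.3

Let $m$ be large. By Proposition 2.5, every $\nu$ satisfying (2.3) has $|\nu|\le m$, so these measures form a compact set. If the set is empty, then $P_\nu(0)>3e^{-m/e}>\pi_m$ for all $\nu$.

Otherwise the set contains a global minimizer. By Proposition 2.6, every minimizer has the form $\beta\delta_g$ with $g$ a generator, and so the minimum is $\pi_m$. For cyclic $G$ the set is nonempty, because $\pi_m<3e^{-m/e}$. ∎

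## 3. Other proofs

Throughout this section, $f:\mathbb N\to G$ satisfies $f(ab)=f(a)+f(b)$.

### 3.1. Passage to an infinitely divisible law

**Lemma 3.1.** *Suppose that $P_\nu(0)\ge\varpi>0$ for all $\nu$ on $G$. Then, for every integer $x\ge2$,*
$$
\sum_{n\le x,\ f(n)=0}\frac1n\ge\frac{\varpi\log x}{2\log(2/\varpi)}.
$$

*Proof.* For $\sigma>0$, give $n$ the probability $n^{-1-\sigma}/\zeta(1+\sigma)$. For each character $\chi$ of $G$, the Euler product yields
$$
\mathsf E\chi(f(n))=\exp\sum_p\sum_{k\ge1}\frac{\chi(kf(p))-1}{kp^{k(1+\sigma)}}.
$$
So $f(n)$ is compound Poisson, and
$$
\sum_{f(n)=0}n^{-1-\sigma}\ge\varpi\zeta(1+\sigma)\ge\varpi/\sigma.
$$
The terms with $n>x$ contribute at most $x^{-\sigma}/\sigma$. Take $\sigma=\log(2/\varpi)/\log x$. ∎

*Proof of Theorem 1.1.* By Section 2.4, $\pi_m$ is attained at some $\beta\le m$. If $\beta\le m/e$, then $\pi_m\ge e^{-m/e}$. Otherwise
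$$
\pi_m\ge\mathsf P(\Pi_{m/e}=m)\ge e^{-m/e}/(e\sqrt m).
$$
In particular, $2\log(2/\pi_m)\le m$ for large $m$.

Lemma 3.1 applies with $\varpi=\pi_m$: by Theorem 1.3 if $|G|=m$, and by Lemma 2.1 if $|G|\le m/2$. So Remark 1.4 gives $\gamma_m'\ge\pi_m/m$. The upper bound is in (1.1). ∎

### 3.2. Main propositions in the proof of Theorem 1.2

Let $|G|=m\ge1$, let $a:(0,\infty)\to G$ be measurable, and fix $\varepsilon\in(0,1/10)$. For sets of reals, $|\cdot|$ denotes Lebesgue measure. On $\mathbb R\times G$, put
$$
R_1(s,g):=\mathbf 1\{s>0,\ a(s)=g\},
$$
and let $R_k$ be the $k$-fold convolution of $R_1$. Write $L_m:=m\log\log3m$. All implied constants are independent of $G$ and $a$.

**Proposition 3.2.** *There are a subgroup $H$ and an integer $k_0\le(1+2\varepsilon)\min(m,2|H|)+O_\varepsilon(1)$ such that the set $V:=\{v\in(0,1]:a(v)\in H\}$ has $|V|\ge1-\varepsilon/4$, and*
$$
\int_0^{k_0}\min_{h\in H}\sum_{k\le k_0}R_k(s,h)\,ds\ge e^{-O_\varepsilon(L_m)}.
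$$

**Proposition 3.3.** *For every $S>0$ there is $k$ with $2\le k\le(1+7\varepsilon)m+O_\varepsilon(1)$ and*
$$
R_k(S,0)\ge(S/m)^{k-1}e^{-O_\varepsilon(L_m)}.
$$

We need a lemma in the spirit of the homomorphism test of Blum, Luby and Rubinfeld [2]. For a measurable map $b$ from $(0,1]$ to a finite abelian group $Q$, and for $0\le t<1$, put
$$
d(t):=\min_{h\in Q}\big|\{v\in(0,1-t]:b(v+t)-b(v)\ne h\}\big|.
$$

**Lemma 3.4.** *Suppose that $d\le\xi$ on a set $D\subset[0,1/2]$ with $|D|\ge\theta>0$. Then $b$ is constant outside a set of measure at most $A(\theta)\xi$, where $A(\theta):=24\lceil1/\theta\rceil!$.*

*Proof.* Clearly $d(t+t')\le d(t)+d(t')$. For $0\le t'\le t\le1/2$ we also have $d(t-t')\le2d(t)+2d(t')$: pass through $v+t$ if $v\le1/2$, and through $v-t'$ otherwise.

Let $J:=\lceil1/\theta\rceil$ and $t\in[0,1/2]$. The $J+1$ sets $D+it/J!$, $0\le i\le J$, lie in $[0,1]$, so two of them meet. Thus $it/J!\in D-D$ for some $1\le i\le J$. Since $i$ divides $J!$, it follows that $d(t)\le4J!\,\xi$.

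We may assume $4J!\,\xi<1/6$, as otherwise the claim is trivial. Then the minimizing elements $h(t)$ satisfy $h(t+t')=h(t)+h(t')$ whenever $t+t'\le1/2$. Hence $h(t)=|Q|\,h(t/|Q|)=0$.

So, for every $t<1$, the equality $b(v+t)=b(v)$ fails on a set of measure at most $8J!\,\xi$. The pairs $(v,v')$ with $b(v)\ne b(v')$ therefore have measure at most $16J!\,\xi$. Fubini's theorem completes the proof. ∎

*Proof of Proposition 3.2.* Put $\eta:=\min(\varepsilon/8,10^{-6})$ and $\Delta(K):=|\{v\in(0,1]:a(v)\notin K\}|$. There are two cases.

*Case 1: $\Delta(K)\ge\eta$ for all proper subgroups $K$.* Take $H:=G$ and $j:=\lceil1/\varepsilon\rceil$.

*Case 2: $\Delta(K)<\eta$ for some proper subgroup $K$.* Starting from it, pass to a smaller subgroup for as long as this increases $\Delta$ by less than $\eta/\log_2m$. We arrive at a proper subgroup $H$ with $\Delta(H)\le2\eta$ and
$$
\Delta(K)-\Delta(H)\ge\eta/\log_2m\quad\text{for all subgroups }K\subsetneq H. \tag{3.1}
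$$
Take $j:=2$.

In either case $|V|\ge1-\varepsilon/4$. Let $n:=|H|$. Let $\alpha$ be the measure on $\mathbb R\times H$ with density $\mathbf 1\{s\in V,\ a(s)=h\}$, and put $\tau:=\alpha*(\delta_0+\alpha)^{*(j-1)}$.

*Step 1: a functional that rewards spreading over $H$.* For $\Lambda\ge2$, to be chosen later, put $\omega_r:=\Lambda^r$ for $r<n$ and $\omega_n:=\Lambda^{n+j}$. For $w:H\to[0,\infty)$ with decreasing rearrangement $w^*$, and for $F:\mathbb R\times H\to[0,\infty)$, put
$$
\Psi(w):=\sum_{r=1}^n\omega_rw_r^*,\qquad\Phi(F):=\int\Psi(F(s,\cdot))\,ds.
$$
Since the $\omega_r$ increase, $\Psi$ is a minimum of linear functionals, one for each ordering of $H$. So $\Phi$ is monotone, homogeneous, translation invariant and superadditive, also under integration.

For $C\subset H$, regard $\mathbf 1_C$ as the counting measure on $\{0\}\times C$. We claim that
$$
\Phi(\mathbf 1_C*\tau)\ge c\,\Lambda^{|C|+j-1}\qquad\text{if }\varnothing\ne C\subsetneq H. \tag{3.2}
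$$
Here $c=c(\varepsilon)\in(0,1]$ in Case 1, and $c=\eta/(4\log_2m)$ in Case 2. In neither case does $c$ depend on $\Lambda$.

*Step 2: proof of (3.2) in Case 1.* Call $F(s,h)=\mathbf 1\{s\in U,\ h\in C(s)\}$ an *$(r,\theta)$-strip* if $|C(s)|=r\ge1$ for all $s\in U$, $|U|=\theta$, and $U$ lies in an interval of length $1/2$. We show by induction on $i$ that every such strip satisfies
$$
\Phi\big(F*(\delta_0+\alpha)^{*i}\big)\ge c(i,\theta,\eta)\,\omega_{\min(r+i,m)},\qquad c(i,\theta,\eta)>0. \tag{3.3}
$$
This implies (3.2), because $\mathbf 1_C*\alpha$ dominates a $(|C|,1/2)$-strip. The cases $i=0$ and $r=m$ are clear, so let $i\ge1$ and $r<m$.

For $u\in U$ put
$$
F_u(s,h):=\mathbf 1\{0<s-u\le1,\ h\in C(u)+a(s-u)\},
$$
so that $F*\alpha=\int_UF_u\,du$. Fix a small $\xi=\xi(\theta,\eta)>0$. Say that two of the functions $F,F_u$ *clash* if their sections at $s$ are nonempty and different for a set of $s$ of measure at least $\xi$. The sum of two clashing functions dominates an $(r+1,\xi/2)$-strip.

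The function $F*(\delta_0+\alpha)$ dominates both $\iint_{U^2}(F_u+F_{u'})\,du\,du'$ and $\int_U(F+F_u)\,du$. So (3.3) follows from superadditivity and the induction hypothesis if either of the following holds:

- the pairs $(u,u')$ for which $F_u$ and $F_{u'}$ clash have measure at least $\theta^2/2$;
- the points $u$ for which $F$ and $F_u$ clash have measure at least $\xi$.

Suppose that both fail. Then for some $u_0\in U$, the set $U_1$ of those $u$ for which $F_u$ does not clash with $F_{u_0}$ has measure at least $\theta/2$. Let $K$ be the stabilizer of $C(u_0)$. It is a proper subgroup, since $1\le r<m$.

For $u\in U_1$, the set $C(u)$ is a translate of $C(u_0)$, and the map $b=a\bmod K$ satisfies $d(|u-u_0|)\le\xi$. By Lemma 3.4, there is $g$ such that $a\in g+K$ on $(0,1]$ outside a set of measure at most $A\xi$, where $A:=A(\theta/4)$.

The triples $u_1<u_2<u_3$ in $U_1$ have measure at least $\theta^3/48$. Outside a set of triples of measure at most $3(A+2)\xi$, each pair $u<u'$ from the triple satisfies
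$$
C(u')=C(u)+a(u'-u)=C(u)+g.
$$
For small $\xi$ such a triple exists. Then $C(u_1)+2g=C(u_1)+g$, so $g\in K$. Thus $\Delta(K)\le A\xi<\eta$, a contradiction.

*Step 3: proof of (3.2) in Case 2.* Let $K\subsetneq H$ be the stabilizer of $C$. Let $\xi$ be the measure of the pairs $(u,v)$ such that $u,v,u+v\in V$ and $a(u)+a(v)-a(u+v)\notin K$. For $s\in V$,
$$
(\mathbf 1_C*\tau)(s,\cdot)\ge\int_{u,\,s-u\in V}\big(\mathbf 1_{C+a(s)}+\mathbf 1_{C+a(u)+a(s-u)}\big)\,du.
$$
Hence $\Phi(\mathbf 1_C*\tau)\ge\xi\Lambda^{|C|+1}$. It remains to show that $\xi\ge c$, and we may assume $\xi\le\eta$.

The map $b=a\bmod K$ is then additive on the triangle $\{u,v>0,\ u+v\le1\}$ outside a set of measure at most $7\eta$. So $d\le28\eta$ on a subset of $[0,1/2]$ of measure at least $1/4$. By Lemma 3.4, $b$ is constant outside a set of measure at most $1/10$. The constant is $0$, by additivity at a pair that avoids all the exceptional sets. Thus $Z:=\{v\in(0,1]:a(v)\in K\}$ has measure at least $0.9$.

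Take $v\in V\setminus Z$. If $v\le1/2$, then $u,u+v\in Z$ for a set of $u$ of measure at least $0.3$. If $v>1/2$, the same holds for $u,v-u\in Z$. All the resulting pairs are counted by $\xi$, and the two families are disjoint. So $\xi\ge0.3\,|V\setminus Z|\ge c$, by (3.1).

*Step 4: iteration.* Define $\Lambda$ by $\Lambda^\varepsilon=2^{j+2}/c$. Let $F_l$ be the density of $\tau^{*l}$, and put $M_l:=\int\min_hF_l(s,h)\,ds$.

Write each $F_l(s,\cdot)$ as a nonnegative combination of the indicators of its nested level sets. The functional $\Psi$ is additive along this decomposition, and $\Psi(\mathbf 1_C)\le2\omega_{|C|}$. So (3.2) and superadditivity give
$$
\Phi(F_{l+1})\ge\tfrac c2\,\Lambda^{j-1}\big(\Phi(F_l)-2\omega_nM_l\big).
$$
Also $\Phi(F_1)\ge1$. If $M_1,\dots,M_l$ are all less than $1/(4\omega_n)$, it follows that
$$
\big(2^j\Lambda^{j-1-\varepsilon}\big)^l\le\Phi(F_{l+1})\le\omega_n2^{j(l+1)},
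$$
where the upper bound comes from the total mass. Hence $l(j-1-\varepsilon)\le n+2j$.

Therefore $M_l\ge1/(4\omega_n)=e^{-O_\varepsilon(L_m)}$ for some $l\le1+(n+2j)/(j-1-\varepsilon)$. In both cases, $k_0:=jl$ satisfies the stated bound. Finally, $F_l$ vanishes for $s>k_0$, and $F_l\le2^{k_0}\sum_{k\le k_0}R_k$. ∎

*Proof of Proposition 3.3.* The assertion is invariant under rescaling of the argument of $a$. So we may take $S=(1+2\varepsilon)m+O_\varepsilon(1)$, with the constant large enough that $S\ge k_0+2$ in Proposition 3.2. Suppose that
$$
\sum_{k\le k_1}\sum_{h\in H}R_k(y,h)\ge e^{-O_\varepsilon(m)}\qquad\text{for all }y\in[2,S], \tag{3.4}
$$
where $k_1=O_\varepsilon(m)$. Convolving with the bound of Proposition 3.2, we get $R_k(S,0)\ge e^{-O_\varepsilon(L_m)}$ for some $2\le k\le k_0+k_1$. This is the required lower bound, since $(S/m)^{k-1}=e^{O_\varepsilon(m)}$.

First, $\mathbf 1_V*\mathbf 1_V\ge\varepsilon/2$ on $[\varepsilon,2-\varepsilon]$. For $t:=\lceil y/(2-2\varepsilon)\rceil$ we have $y/t\in[2\varepsilon,2-2\varepsilon]$. Hence
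$$
\sum_{h\in H}R_{2t}(y,h)\ge(\varepsilon/2)^t\,\mathbf 1_{[-\varepsilon,\varepsilon]}^{*t}(0)\ge(\varepsilon^2/2)^t.
$$
So (3.4) holds with $k_1=(1+4\varepsilon)m+O_\varepsilon(1)$. This proves the proposition if $|H|\le\varepsilon m$. For arbitrary $H$, it proves a weaker version with $k\le4m+O_\varepsilon(1)$.

If $|H|>\varepsilon m$, apply that weaker version to $a\bmod H$, with $y$ in place of $S$. Since $|G/H|<1/\varepsilon$, it gives (3.4) with $k_1=O_\varepsilon(1)$. ∎

### 3.3. Conclusion of the proof of Theorem 1.2

For $s>0$, let $p(s)$ be the least prime $p$ with $\sum_{q\le p}(\log q)/q\ge s$, the sum being over primes. Each prime $p$ corresponds to an interval of length $(\log p)/p$. By Mertens's theorem [1, Theorem 4.10], $|s-\log p(s)|\le C_0$ for an absolute constant $C_0$.

Put $a(s):=f(p(s))$. Let $k_*=(1+7\varepsilon)m+O_\varepsilon(1)$ be the bound on $k$ in Proposition 3.3, and let $x$ be large in terms of $m$ and $\varepsilon$.

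For $\sqrt x\le y\le x$, let $I$ be the unit interval with right endpoint $\log y-C_0k_*$. Every $S\in I$ exceeds $\frac13\log x$. So Proposition 3.3 gives
$$
\sum_{k\le k_*}(\log x)^{-k}\int_IR_k(S,0)\,dS\ge\frac{m^{-k_*}e^{-O_\varepsilon(L_m)}}{\log x}.
$$
The $k$th integral is at most $\sum\prod_i(\log p_i)/p_i$, summed over the $k$-tuples of primes with $f(p_1\cdots p_k)=0$ and $ye^{-2C_0k_*-1}\le p_1\cdots p_k\le y$. Therefore
$$
\sum_{k\le k_*}\ \sum_{\substack{p_1\cdots p_k\le y\\ f(p_1\cdots p_k)=0}}\ \prod_{i=1}^k\frac{\log p_i}{\log x}\ \ge\ \frac y{\log x}\,m^{-k_*}e^{-O_\varepsilon(L_m)}. \tag{3.5}
$$

Take $y=x/b$ and sum (3.5) over all $b\le\sqrt x$ with $f(b)=0$. By Lemmas 2.1 and 3.1, these $b$ satisfy $\sum1/b\ge e^{-O(m)}\log x$.

On the left, every product $n=bp_1\cdots p_k$ has $n\le x$ and $f(n)=0$. For each $k$, a given $n$ receives total weight at most $\big(\sum_{p\mid n}\log p/\log x\big)^k\le1$. Thus, uniformly in $f$,
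$$
\#\{n\le x:f(n)=0\}\ge x\exp\big(-(1+7\varepsilon)m\log m-O_\varepsilon(L_m)\big).
$$
Groups whose order divides $m$ satisfy this bound a fortiori. Since $\varepsilon$ is arbitrary, Remark 1.4 gives $\log\gamma_m\ge-(1+o(1))m\log m$. The reverse inequality is in (1.1). ∎

## References

[1] T. M. Apostol, *Introduction to Analytic Number Theory*, Springer, 1976.

[2] M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, *J. Comput. System Sci.* **47** (1993), 549–595.

[3] A. Granville, D. Koukoulopoulos and K. Matomäki, When the sieve works, *Duke Math. J.* **164** (2015), 1935–1969.

[4] A. Granville and K. Soundararajan, The spectrum of multiplicative functions, *Ann. of Math.* **153** (2001), 407–470.

[5] R. R. Hall, Proof of a conjecture of Heath-Brown concerning quadratic residues, *Proc. Edinburgh Math. Soc.* **39** (1996), 581–588.

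[6] M. Kneser, Abschätzung der asymptotischen Dichte von Summenmengen, *Math. Z.* **58** (1953), 459–484.

[7] K. Matomäki and X. Shao, When the sieve works II, *J. Reine Angew. Math.* **763** (2020), 1–24.

[8] J. E. Olson, A combinatorial problem on finite abelian groups II, *J. Number Theory* **1** (1969), 195–199.

[9] I. Pinelis, Exact Rosenthal-type bounds, *Ann. Probab.* **43** (2015), 2511–2544.
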